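# Ordinary Weyl law for chaotic microcavities: Fresnel's laws imply a sharp decay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the transverse magnetic resonances of a convex dielectric cavity with bounded curvature, working rigorously from the wave equation. If the ray dynamics is ergodic, almost all resonances in a wide strip approach a single line $\operatorname{Im}k=-C_{\rm typ}$, whose position follows from Fresnel's laws. The Weyl exponent is exactly 2 for every cutoff beyond $C_{\rm typ}$, so the non-integer exponents predicted for the microstadium at such cutoffs are not asymptotic. We also prove the perimeter term conjectured by Bogomolny, Dubertrand, and Schmit, on average for all these cavities and with remainder $o(k)$ for the stadium.

## I. INTRODUCTION

A flat dielectric cavity of refractive index $n>1$ is a billiard with leaky walls [1]. A ray with angle of incidence $\chi$ is totally reflected if $|\sin\chi|>1/n$, and otherwise loses part of its intensity. The modes therefore have complex wave numbers $k_j$. Their counting function, with multiplicities, is

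$$N(k,C)=\#\{j:\ 1<\operatorname{Re}k_j\le k,\ \operatorname{Im}k_j>-C\}. \tag{1}$$

For chaotic systems with complete escape, the fractal Weyl conjecture [2] predicts $N\sim k^\alpha$ with $\alpha$ set by the dimension of the repeller. Wiersig and Main [3] proposed that it extends to dielectric cavities if the repeller is weighted by Fresnel's laws. For the stadium they fitted $\alpha\approx1.98$ at $n=3.3$ and $\alpha\approx1.75$ at $n=1.5$.

Later work suggested another picture. Nonnenmacher and Schenck [4] conjectured that the exponent is 2 and that the decay rates cluster at an ergodic average. Such clustering was proved for damped quantum maps [5], following Sjöstrand's theorem for smooth damping on closed manifolds [6]. Bogomolny, Dubertrand, and Schmit [7] derived area and perimeter terms for the disk and conjectured them for other shapes. Computations support their formula [8,9].

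The closest rigorous results on the dielectric problem itself assume a smooth boundary of positive curvature. Cardoso, Popov, and Vodev [10] obtained the area term with remainder $O(k^{5/3+\epsilon})$, under a restriction on the coupling constants. Galkowski [11] bounded the decay rates by extremal ray averages. Billiards of this class are never ergodic [12], and the stadium is not among them.

Here we prove the conjecture of Ref. [4] and the two leading terms of Ref. [7]. The cavity $\Omega$ is any bounded convex plane domain whose boundary $\Gamma$ is $C^{1,1}$, with curvature at most $1/R$. Flat pieces and curvature jumps are allowed. Its area is $A$ and its perimeter is $P$. The surface of section $X=\Gamma\times(-1,1)$ has coordinates $s$ (arclength) and $p=\sin\chi$. We write $\beta$ for the billiard map, which preserves $ds\,dp$, and $\ell(s,p)$ for the length of the outgoing chord. The Fresnel amplitude is

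$$r(p)=\frac{\sqrt{1-p^2}-\sqrt{n^{-2}-p^2}}{\sqrt{1-p^2}+\sqrt{n^{-2}-p^2}}.$$

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $1/n$, and $\mathsf E'$ the integral of the second kind of modulus $\sqrt{1-n^{-2}}$. Define

$$C_{\rm typ}=\frac{-\int_X\ln|r|}{n\int_X\ell}=\frac{2P(\mathsf K-\mathsf E)}{\pi nA},\qquad C_{\max}=\sup_X\frac{-\ln|r|}{n\ell}, \tag{2}$$

$$\bar N(k)=\frac{n^2A}{4\pi}k^2+\Big(\frac{4\mathsf E'}{\pi}-1\Big)\frac{nP}{4\pi}k. \tag{3}$$

Equation (3) is the formula of Ref. [7] in closed form. We abbreviate $\bar d=n^2A/2\pi$ and $\delta=nP\mathsf E'/\pi^2$. The Dirichlet eigenfrequencies of $\Omega$ are $\omega_j$, with counting function $N_D$.

**Theorem 1.** *Let $C>C_{\max}$. With no assumption on the ray dynamics:*

*(a) $N(k,C')-N(k,C)$ is bounded for every $C'>C$.*

*(b) $N(k,C)=N_D(nk)+O(k)$, and $\int_1^k[N(k',C)-\bar N(k')]\,dk'=o(k^2)$.*

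*(c) The mean of $|\operatorname{Im}k_j|$ over the resonances counted in (1) tends to $C_{\rm typ}$.*

For smooth boundaries $N_D(k)=Ak^2/4\pi+O(k)$ [13], so part (b) reduces the remainder of Ref. [10] to $O(k)$.

**Theorem 2.** *Suppose that $\beta$ is ergodic.*

*(a) As $K\to\infty$, the counting measure of the points $k_j-K$, divided by $K$, converges vaguely to $\bar d$ times Lebesgue measure on the line $\operatorname{Im}z=-C_{\rm typ}$. In particular,*

$$\lim_{k\to\infty}\frac{N(k,C)}{k^2}=\begin{cases}0,&C<C_{\rm typ},\\ n^2A/4\pi,&C>C_{\rm typ}.\end{cases} \tag{4}$$

*(b) For $C>C_{\max}$, $N(k,C)=N_D(nk)+\delta k+o(k)$.*

*(c) For the stadium and $C>C_{\max}$, $N(k,C)=\bar N(k)+o(k)$.*

Section II develops the boundary estimates. Section III introduces the resonance problem and reduces it to a finite determinant. Section IV counts the resonances, and Sec. V treats the microstadium. Section VI concludes.

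## II. THE BOUNDARY FLUX TECHNIQUE

We first study the Helmholtz equation on one side of $\Gamma$. Semiclassical measures at a boundary go back to Refs. [14,15], and an estimate like Lemma 2(b) is known for smooth boundaries [16]. We give proofs because we need complex frequencies and merely bounded curvature.

Let $G$ be $\Omega$ or its exterior. Let $\mathbf t$ be the unit tangent, $\nu$ the unit normal pointing into $G$, and $\rho$ the signed distance to $\Gamma$, positive in $G$. The origin lies in $\Omega$. For small $h>0$ put

$$\hat p=-ih\partial_s,\qquad \langle p\rangle=\sqrt{1+p^2},\qquad \|f\|_a=\|\langle\hat p\rangle^af\|_{L^2(\Gamma)},\qquad \sigma=\sqrt{1-p^2}.$$

Set $\lambda(p)=-i\sigma$ for $|p|\le1$ and $\lambda(p)=\sqrt{p^2-1}$ otherwise. We write $\lambda^+=\lambda$ and $\lambda^-=\bar\lambda$.

Consider solutions of $(\Delta+\omega^2)u=0$ in $G$, where $\omega=1/h+\zeta$, $h\to0$, and $\zeta$ converges to a limit with imaginary part $\gamma$. Their Cauchy data are $f=u|_\Gamma$ and $g=h\partial_\nu u$. We call the sequence *admissible* if $\|f\|_{1/2}$ and $\|g\|_{-1/2}$ are bounded, and $u$ and $h\nabla u$ are bounded in $L^2$ on bounded subsets of $G$.

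Along a subsequence, the extension of $u$ by zero has a semiclassical measure $\mu(\mathbf x,\xi)$. The Cauchy data have measures defined by

$$\langle b(s)c(\hat p)f,c(\hat p)g\rangle\to\int b|c|^2\,dm[f,g]$$

for continuous $b$ and continuous, compactly supported $c$. We write $m[f]=m[f,f]$. The fluxes leaving and reaching the wall are the measures

$$m_\pm=(4\sigma)^{-1}m[\sigma f\mp ig]\quad\text{on }X.$$

**Lemma 1.** *For an admissible sequence:*

*(a) For each $\epsilon>0$, the part of $g+\lambda(\hat p)f$ with $|\hat p|>1+\epsilon$ tends to zero in $\|\cdot\|_{-1/2}$.*

*(b) $\mu$ is carried by $|\xi|=1$, and both $|u|^2d\mathbf x$ and $|h\nabla u|^2d\mathbf x$ converge to its projection. For $a\in C_c^\infty(\mathbb R^2\times S^1)$,*

$$\int(2\gamma a-\xi\cdot\nabla_{\mathbf x}a)\,d\mu=\int_X(a_+dm_+-a_-dm_-)+\int_{|p|=1}\big(a\,d\operatorname{Im}m[g,f]+\tfrac12\,\nu\cdot\nabla_\xi a\,dm[g]\big). \tag{5}$$

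*Here $a_\pm$ is the value of $a$ on $\Gamma$ at $\xi=p\mathbf t\pm\sigma\nu$.*

The integral over $X$ is read in terms of the finite measures $m_+-m_-=\operatorname{Im}m[g,f]$ and $2\sigma(m_++m_-)=\sigma^2m[f]+m[g]$.

*Proof.* The coordinates $(s,\rho)$ are bi-Lipschitz for $0\le\rho<R/2$, with Jacobian $J=1+O(\rho)$. In the weak sense,

$$h\partial_\rho(Jh\partial_\rho u)=\hat pJ^{-1}\hat pu-(1+h\zeta)^2Ju.$$

Let $f_t$ and $g_t$ be $u$ and $Jh\partial_\rho u$ at depth $\rho=ht$, multiplied by a fixed cutoff in $\rho$ that equals 1 near 0. Then

$$\partial_tf_t=g_t+E_1,\qquad \partial_tg_t=(\hat p^2-1)f_t+\langle\hat p\rangle E_2,\qquad \int_0^\infty\frac{\|E_j\|_0^2}{(1+t)^2}\,dt=O(h). \tag{6}$$

Indeed, the errors have coefficients $O(h(1+t))$, while the squared norms of $u$ and $h\nabla u$ with respect to $ds\,dt$ are $O(1/h)$.

For $|p|>1+\epsilon$, the functions $w_\pm=f_t\pm g_t/\lambda$ obey $\partial_tw_\pm=\pm\lambda w_\pm+E_\pm$, with errors bounded as in (6). Integrate $w_+$ backward from large $t$, where it vanishes. The Cauchy–Schwarz inequality gives $\|w_+(0)\|_{1/2}=O(h^{1/2})$, which is (a).

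Now integrate $w_-$ forward. Young's inequality shows that $\lambda w_+$ and $\lambda[w_--e^{-\lambda t}w_-(0)]$ are $O(h^{1/2})$ in $L^2(ds\,dt)$ for bounded $t$. For bounded $p$ we apply Duhamel's formula to (6). Two facts follow.

First, a layer $0<t<t_1$ carries $L^2(d\mathbf x)$ mass $O(h)$ of $u$ and $h\nabla u$. Second, on a layer $1\le t\le t_1$,

$$f_t=c_M(\hat p)\big[\cos(\sigma t)f+\sigma^{-1}\sin(\sigma t)g\big]+O(e^{-M/2})+o(1) \tag{7}$$

in $L^2(ds\,dt)$, together with the derivatives $\hat p$ and $\partial_t$. Here $c_M$ is a cutoff equal to 1 on $|p|\le M$, with $M$ large and fixed.

Let $\psi(t)$ be a smooth step from 0 to 1 that vanishes near $t=0$. By the first fact, $(h^2\Delta+1)(\psi u)\to0$ in $L^2_{\rm loc}(\mathbb R^2)$. This gives the first assertions of (b).

To prove (5), fix $q\in\mathbb R^2$ and take $\psi=0$ for $t\le|q|+2$. The translate $u_q(\mathbf x)=u(\mathbf x+hq)$ is then a solution on the support of $\psi$. The current

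$$\mathbf j=\tfrac1{2i}(\bar u\,h\nabla u_q-u_q\,h\nabla\bar u)$$

has divergence $-(2\gamma+o(1))u_q\bar u$. Integrating against $b(\mathbf x)\psi$ gives

$$\int(2\gamma b-\xi\cdot\nabla b)e^{iq\cdot\xi}d\mu=\lim\int b\,\psi'\,\nu\cdot\mathbf j\,ds\,dt.$$

The translated point has coordinates $(s+hq\cdot\mathbf t+O(h^2),\,t+q\cdot\nu+O(h))$. Insert (7). Its main term is band limited, so it can be translated by a convergent Taylor series in $\hat p$, and the $O$ terms contribute $o(1)$. What remains of $\nu\cdot\mathbf j$ is a Wronskian, independent of $t$, with limit

$$c_M^2e^{ip\,q\cdot\mathbf t}\Big[\cos(\sigma q\cdot\nu)\operatorname{Im}m[g,f]+\frac{i\sin(\sigma q\cdot\nu)}{2\sigma}\big(\sigma^2m[f]+m[g]\big)\Big].$$

This vanishes for $|p|>1$ by (a). Letting $M\to\infty$ proves (5) for $a=b\,e^{iq\cdot\xi}$. Such functions span a $C^1$-dense set, and both sides of (5) are continuous in $C^1$. ∎

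A line that meets $\Omega$ crosses $\Gamma$ twice, transversally. Near such lines (5) is a transport equation with source $m_+$ and sink $m_-$. For $G=\Omega$, integration along the lines gives

$$d\mu=e^{-2\gamma l}\,dl\,dm_+\ \text{ on the chords }0<l<\ell,\qquad m_-=\beta_*(e^{-2\gamma\ell}m_+). \tag{8}$$

To control the glancing set $|p|=1$, take $a=b(\mathbf x)\,\epsilon\tanh(\xi\cdot\nabla\rho/\epsilon)$. Here $0\le b\le1$ equals 1 near $\Gamma$ and is supported in $|\rho|<R/2$. We mollify $\rho$, apply (5), and remove the mollification.

The right side becomes a nonnegative integral over $X$ plus $\frac12m[g](|p|=1)$. The left side is $O(\epsilon)$ minus the $\mu$-integral of $\nabla^2\rho(\xi,\xi)$ with a weight between 0 and 1. For the exterior $\rho$ is convex, and in both cases $|\nabla^2\rho|\le2/R$. Letting $\epsilon\to0$ gives

$$m[g](|p|=1)=0\ \text{ (exterior)},\qquad m[g](|p|=1)\le4\|\mu\|/R\ \text{ (interior)}, \tag{9}$$

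where $\|\mu\|$ is the total mass.

Let $\Lambda_i(\omega)$ and $\Lambda_e(\omega)$ be the interior and outgoing exterior Dirichlet-to-Neumann maps $f\mapsto-\partial_\nu u$. Their norms are taken from $\|\cdot\|_{1/2}$ to $\|\cdot\|_{-1/2}$. Let $\Pi$ project on $|\hat p|\le2$.

**Lemma 2.** *Let $\omega=1/h+\zeta$ and $h\to0$. The following hold locally uniformly in $\zeta$.*

*(a) The outgoing Dirichlet problem is uniquely solvable for small $h$, and $\|h\Lambda_e-\lambda(\hat p)\|\to0$.*

*(b) For $\gamma=\operatorname{Im}\zeta$ with $\pm\gamma>0$,*

$$\limsup\|h\Lambda_i-\lambda^\pm(\hat p)\|\le c_\Omega(|\gamma|^{-1/2}+|\gamma|^{-1}).$$

*The difference tends to zero if it is multiplied on either side by the projection on $|\hat p|>1+\epsilon$.*

*(c) Let $\phi_j$ be normalized Dirichlet eigenfunctions with $\omega_j=1/h+O(1)$, and $g_j=h\partial_\nu\phi_j$. Then $\int_\Gamma|\mathbf x\cdot\nu|\,|\Pi g_j|^2ds\to2$.*

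*Proof.* For an admissible sequence, Lemma 1(a) gives

$$\limsup\|g+\lambda^\pm f\|_{-1/2}^2\le m[g](|p|=1)+4\int_X\sigma\,dm_\mp. \tag{10}$$

(a) Outside a disk containing $\bar\Omega$, an outgoing solution is the free resolvent applied to a source in that disk. We use two standard consequences [17]. Its norms on bounded sets are controlled by those in the disk, and $\mu$ vanishes at points whose backward ray misses the disk.

Transport along lines now gives $m_-=0$. By (9) and (10), $g+\lambda f\to0$. If also $f\to0$, the right side of (5) vanishes, so $\mu=0$ and $u,h\nabla u\to0$ locally.

Normalize the sum of the norms of $f$, $g$, and of $u,h\nabla u$ in the disk to 1. We have shown that $\|f\|_{1/2}$ then stays away from zero. This yields uniqueness, existence by the Fredholm alternative, and the stated convergence.

(b) Green's formula reads $h\langle g,f\rangle=(1+h\zeta)^2\|u\|^2-\|h\nabla u\|^2$. Hence bounded Cauchy data give an admissible sequence, with $2|\gamma|\|\mu\|\le\lim\|f\|_{1/2}\|g\|_{-1/2}$.

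By Blaschke's rolling theorem, $\ell\ge2R\sigma$ at either end of a chord. Thus (8) gives $\|\mu\|\ge2R\int\sigma\,dm_\mp$ for $\pm\gamma>0$. With (9) and (10),

$$\|g+\lambda^\pm f\|_{-1/2}^2\le\frac3{R|\gamma|}\|f\|_{1/2}\|g\|_{-1/2}+o(1).$$

Normalize $\|f\|_{1/2}+\|g\|_{-1/2}=1$ and use $\|g\|_{-1/2}\le\|f\|_{1/2}+\|g+\lambda^\pm f\|_{-1/2}$ to obtain the bound. The last assertion follows from Lemma 1(a) and $\Lambda_i(\omega)^*=\Lambda_i(\bar\omega)$.

(c) Rellich's identity bounds $g_j$ in $L^2$. Apply (5) with $f=0$, $\gamma=0$, and $a=\mathbf x\cdot\xi$, and use Lemma 1(a). ∎

## III. THE DIELECTRIC MICROCAVITY

### A. Mode equation

A transverse magnetic mode solves $(\Delta+n^2k^2)u=0$ in $\Omega$ and $(\Delta+k^2)u=0$ outside. It is outgoing, and $u$ and its normal derivative are continuous across $\Gamma$. Its boundary value is therefore annihilated by

$$\mathcal B(k)=\Lambda_i(nk)+\Lambda_e(k).$$

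Multiplicities are algebraic, in the sense of Gohberg and Sigal [17,18]. They refer to the weak form of the mode equation on a large disk, with the exact outgoing condition on its rim. Eliminating the functions that vanish on $\Gamma$ leaves $\mathcal B$ as a Schur complement.

By Lemma 2(a), the exterior block is invertible in any fixed strip once $\operatorname{Re}k$ is large. There the Gohberg–Sigal index of $\mathcal B$ counts the resonances minus the numbers $\omega_j/n$.

From now on $k=K+z$, $z=x+iy$, and $h=1/(nK)$. Lemma 2(a) becomes $h\Lambda_e(k)=\lambda_e(\hat p)+o(1)$, where $\lambda_e(p)=\lambda(np)/n$. On $X$ we have $r=(\lambda-\lambda_e)/(\lambda+\lambda_e)$.

### B. The resonance-free band

We prove Theorem 1(a). Suppose there are resonances with $K=\operatorname{Re}k\to\infty$ and $\operatorname{Im}k\to-t$, where $t>C_{\max}$. Normalize $\|f\|_{1/2}=1$. The interior solutions are admissible, with $\gamma=-nt$ and $g=\lambda_ef+o(1)$. Hence $m_+=|r|^2m_-$.

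Apply (5) with $a=1$. The glancing term vanishes because $\lambda_e(\pm1)$ is real. Together with (8), this gives

$$\int_X(1-|r|^2)\,dm_-=2nt\|\mu\|\ge\int_X(e^{2nt\ell}-1)|r|^2\,dm_-.$$

The left side is finite, and $e^{2nt\ell}|r|^2>1$ everywhere. So $m_-=0$ and $\mu=0$.

It follows that $m[f]$ vanishes on $X$. It vanishes on $|p|=1$ by (9), since $\lambda_e(\pm1)\ne0$. The part of $f$ with $|\hat p|>1+\epsilon$ tends to zero by Lemma 1(a), since $\lambda+\lambda_e\gtrsim\langle p\rangle$ there. Thus $\|f\|_{1/2}\to0$, a contradiction. ∎

### C. Reduction to a finite determinant

Put $b_\pm=\lambda^\pm+\lambda_e$. Both have modulus comparable to $\langle p\rangle$. The values of $b_+$ lie in the closed fourth quadrant, and those of $b_-$ in the closed first. For $|p|>1$ they are equal and positive, and for $|p|<1$ we have $b_-/b_+=-r$. On $L^2(\Gamma)$ define

$$B_K(z)=|b_+(\hat p)|^{-1/2}\,h\mathcal B(K+z)\,|b_+(\hat p)|^{-1/2}.$$

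By Lemma 2 there are $Y>C_{\max}$ and $c>0$ such that, locally uniformly in $z$ and for large $K$,

$$\operatorname{Re}\,[e^{\pm i\pi/4}B_K(z)]\ge c\quad(\pm y\ge Y), \tag{11}$$

$$B_K(z)=\Pi B_K(z)\Pi+(1-\Pi)+o(1)\quad(y\ne0). \tag{12}$$

The poles of $B_K$ lie at $x_j=\omega_j/n-K$. Expansion in Dirichlet eigenfunctions gives

$$\Lambda_i(\omega)-\Lambda_i(\omega')=-\sum_j\Big[\frac1{\omega_j^2-\omega^2}-\frac1{\omega_j^2-\omega'^2}\Big]\,|\partial_\nu\phi_j\rangle\langle\partial_\nu\phi_j|. \tag{13}$$

Take $\omega'=\bar\omega$ and $y>0$. Then

$$H_K(z)=-K^{-1}\operatorname{Im}\operatorname{tr}\big[\Pi\,|\mathbf x\cdot\nu|\,\Pi\,h\Lambda_i(nK+nz)\big] \tag{14}$$

is a sum of nonnegative terms. By Lemma 2(c), a term with bounded $x_j$ equals $(1+o(1))(nK)^{-1}\operatorname{Im}(x_j-z)^{-1}$. Since $H_K(i)=O(1)$, a bounded interval contains $O(K)$ poles.

Fix $M>2Y+1$ and work in $|z|<M$. Let $\mathcal H$ be spanned by the range of $\Pi$ and the vectors $|b_+|^{-1/2}g_j$ with $|x_j|\le2M$. Its dimension is $O(K)$. Let $Q$ project on $\mathcal H^\perp$.

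Take $\omega'=n(K+i)$ in (13). For $|x_j|>2M$, the bracket is bounded by a constant times $\operatorname{Im}(\omega_j^2-\omega'^2)^{-1}$. The other terms are annihilated by $Q$. Therefore

$$\|Q[B_K(z)-B_K(i)]Q\|\lesssim\|Q\operatorname{Im}B_K(i)Q\|+o(1)\to0.$$

So $QB_KQ$ is holomorphic and equals $Q+o(1)$ throughout the disk. The same comparison, applied to all $j$, gives $\|B_K(z)\|\lesssim1/|y|$.

Let $S_K(z)$ be the Schur complement of $B_K(z)$ on $\mathcal H$. Then $\det S_K$ has zeros at $k_j-K$ and poles at $x_j$, with the correct multiplicities. The matrix $S_K$ inherits (11). By (12), it equals $\Pi B_K\Pi\oplus1+o(1)$ for $y\neq0$.

As in Ref. [6], we now use subharmonicity. Put $\Phi_K=K^{-1}\ln|\det S_K|$. The function

$$\Phi_K(z)+K^{-1}\sum_{|x_j|<M}\ln|z-x_j|$$

is subharmonic. It has an integrable majorant $O(1+|\ln|y||)$, and it is bounded below at $z=iY$. Such a family is precompact in $L^1_{\rm loc}$ [19]. Every sequence $K\to\infty$ therefore has a subsequence along which $\Phi_K\to\Phi$ in $L^1_{\rm loc}$ and almost everywhere, with

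$$\Delta\Phi=2\pi(\mathcal N-\mathcal N_D). \tag{15}$$

Here $\mathcal N$ and $\mathcal N_D$ are the limits of the counting measures of $k_j-K$ and of $x_j$, divided by $K$.

For $\pm y\ge Y$, the principal logarithm of $S_K$ exists by (11). The normalized trace of the logarithm is Lipschitz in norm on the convex set (11). Lemma 2 thus gives

$$F_K^\pm(z):=K^{-1}\operatorname{tr}\log S_K(z)=c_\pm+O(|y|^{-1/2})+o(1),\qquad c_\pm=\frac{nP}{2\pi}\int_{-1}^1\log\frac{b_\pm}{|b_+|}\,dp. \tag{16}$$

Up to $o(1)$, $F_K^\pm$ depends only on $\Pi B_K\Pi$, so the constant in the $O$ term is independent of $M$ and $x$. The function $\Phi$ is determined by (15) and its values for $y>Y$. It is therefore independent of $M$, and a diagonal argument defines it on all of $\mathbb C$.

Shifting $K$ by a constant changes the weights in $B_K$ by factors $1+o(1)$ and changes $\Pi$ by bounded rank. It thus only translates $\Phi$. Hence the local $L^1$ bounds on $\Phi$ are uniform in $x$, and also over all subsequences.

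It remains to evaluate $c_\pm$. Integration by parts gives

$$-\int_0^{1/n}\ln r\,dp=\int_0^{1/n}\frac{2p^2\,dp}{\sqrt{(1-p^2)(n^{-2}-p^2)}}=2(\mathsf K-\mathsf E).$$

With the classical identity $\int_X\ell=2\pi A$, this is the closed form in (2).

Next let $\theta=\arg b_-=-\arg b_+$. Then $\theta=\pi/2$ for $0\le p\le1/n$, and $p=\sqrt{1-(1-n^{-2})\sin^2\theta}$ for $1/n\le p\le1$. Hence $\int_0^1\theta\,dp=\int_0^{\pi/2}p\,d\theta=\mathsf E'$. Altogether,

$$\operatorname{Re}c_+=0,\qquad c_--c_+=-2\pi\bar d\,C_{\rm typ}+2\pi i\delta. \tag{17}$$

## IV. COUNTING THE RESONANCES

### A. Spectral analysis for a general convex cavity

Fix $y_0\ge Y$ and put $D(k)=N(k,y_0)-N_D(nk)$. By Theorem 1(a), replacing $y_0$ by any $C>C_{\max}$ changes $D$ by $O(1)$. We claim that, for almost every $x$ with $|x+iy_0|<M$,

$$\frac{2\pi D(K+x)}K=\operatorname{Im}\big[F_K^-(x-iy_0)-F_K^+(x+iy_0)\big]+\int_{-y_0}^{y_0}\partial_x\Phi_K\,dy+O(1/K). \tag{18}$$

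The operator $\mathcal B(i)$ is positive definite, and $\mathcal B(k)-\mathcal B(i)$ is compact. For real $k$, follow $\mathcal B$ from $k-iy_0$ up to $k+iy_0$. Close this path by two straight segments through $\mathcal B(i)$. The segments consist of invertible operators by (11), so the loop has a winding number $W(k)$.

Apply the argument principle [18] to a long rectangle of half-height $y_0$. Along each horizontal side, $\mathcal B$ stays in a convex set of invertible operators that contains $\mathcal B(i)$. Hence $D(k)=W(k)+\text{const}$.

At $k=K+x$, the $Q$ block has positive real part along the whole loop and does not contribute. So $W$ is the winding number of the determinant of the Schur complement. On the straight segments, the numerical range of this matrix stays in the half-plane given by (11), and the phase of the determinant is $\operatorname{Im}\operatorname{tr}\log$. On the vertical part, the Cauchy–Riemann equations give the integral. This proves (18).

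By (16)–(18), along our subsequences and in the sense of distributions in $x$,

$$\frac{D(K+x)}K\to\delta+O(y_0^{-1/2})+\frac1{2\pi}\partial_x\int_{-y_0}^{y_0}\Phi\,dy. \tag{19}$$

The left side has uniformly bounded variation on bounded intervals. It is therefore bounded at $x=0$, so $D(k)=O(k)$.

Now average (19) against a smooth bump $\eta_w(x)$ of integral 1 and width $w$. The result is $\delta+O(y_0^{-1/2})+O_{y_0}(1/w)$, uniformly over subsequences. Integrate over $K\le k$, then let $k$, $w$, and $y_0$ tend to infinity in this order. We obtain

$$\int_1^kD(k')\,dk'=\tfrac12\delta k^2+o(k^2).$$

For bounded Lipschitz domains, Frank and Larson [20] proved

$$\sum_j(k^2-\omega_j^2)_+=\frac{A}{8\pi}k^4-\frac P{6\pi}k^3+o(k^3).$$

By partial integration, the integral of $N_D-Ak^2/4\pi+Pk/4\pi$ up to $k$ is $o(k^2)$. This completes Theorem 1(b).

For part (c), test (15) against $\eta_w(x)\vartheta(y)$. Choose $\vartheta$ smooth and compactly supported, with $\vartheta=-y$ on $|y|\le y_0$ and $\int|\vartheta''|=O(1)$. By (16) and (17),

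$$\int\eta_w(x)\,|y|\,d\mathcal N=\bar d\,C_{\rm typ}+O(y_0^{-1/2})+O_{y_0}(w^{-2}).$$

Integrating over $K$ as before shows that the counted values $|\operatorname{Im}k_j|$ sum to $\frac12\bar d\,C_{\rm typ}k^2+o(k^2)$. Their number is $\frac12\bar d\,k^2+o(k^2)$. ∎

### B. The chaotic ray dynamics

Assume now that $\beta$ is ergodic. To find $\Phi$ for $|y|<Y$, we pass to a limiting algebra in which the neighborhood of the glancing set has no weight.

Consider bounded sequences of matrices on the Fourier modes $|p|<1$. Put $\tau=\lim K^{-1}\operatorname{tr}$ along a free ultrafilter, and discard the sequences with $\tau(T^*T)=0$. The result is a finite von Neumann algebra, the tracial ultraproduct. Quantization embeds $L^\infty(X)$ in it, with

$$\tau(a)=\frac n{2\pi}\int_Xa\,ds\,dp.$$

Let $\mathcal L(T)=\tau(\ln|T|)$ be the logarithm of the Fuglede–Kadison determinant. We use three of its properties [21]. It is additive on products, including affiliated operators with $\tau(\ln^+|T|)<\infty$. It is monotone in $T^*T$. Finally, $t\mapsto\mathcal L(1-tT)$ is subharmonic on $\mathbb C$.

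For $y\ne0$, let $B(z)$ be the class of the compression of $B_K(z)$ to these modes. By Lemma 2, $S_K$ is the direct sum of this compression and the identity, up to $o(1)$ and a bounded term of rank $O(\epsilon K)$, for any $\epsilon>0$. Apply $\ln s\le\frac12\ln(s^2+\epsilon)$ to the singular values and let $\epsilon\to0$. For almost every $z$ we get

$$\Phi(z)\le\mathcal L(B(z)),\qquad\text{with equality if }|y|>Y. \tag{20}$$

Equality holds there because $S_K^{-1}$ is uniformly bounded.

**The transfer operator.** Fix $z$ with $y>0$. Let $\Lambda$ be the class of $h\Lambda_i(nK+nz)$, and put $W_\pm=\sigma\pm i\Lambda$. Equation (8) holds for every bounded sequence of boundary data. It therefore says that, for $a\in C_c(X)$,

$$W_-^*\,\frac a\sigma\,W_-=W_+^*\,\frac{(a\circ\beta)\,e^{-2ny\ell}}\sigma\,W_+.$$

Since $\operatorname{Re}W_+\ge\sigma$, $W_+$ has an inverse among the affiliated operators. Define

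$$U=\sigma^{-1/2}W_-W_+^{-1}\sigma^{1/2},\qquad V=Ue^{ny\ell}.$$

Then $V^*aV=a\circ\beta$. Letting $a\uparrow1$ gives $V^*V=1$, so $V$ is unitary because the algebra is finite. It is a limiting form of Bogomolny's transfer operator [22]. From $W_++W_-=2\sigma$ we obtain

$$W_+=2\sigma^{1/2}(1+U)^{-1}\sigma^{1/2},\qquad i\Lambda=\sigma^{1/2}(1-U)(1+U)^{-1}\sigma^{1/2}. \tag{21}$$

By ergodicity, almost no point is periodic. For $m\ne0$, we can thus partition $X$, up to a null set, into countably many sets disjoint from their images under $\beta^m$. Inserting their indicator functions in the trace gives

$$\tau(aV^m)=0\qquad(m\ne0,\ a\in L^\infty(X)). \tag{22}$$

The next lemma is a simple case of the known relation between such determinants and Lyapunov exponents [23].

**Lemma 3.** *If $T=aVa'$ with $\ln|a|$ and $\ln|a'|$ bounded, then $\mathcal L(1-T)=\max\{0,\tau(\ln|aa'|)\}$.*

*Proof.* By (22), $T$ and $e^{i\theta}T$ have the same $*$-moments. So the subharmonic function $\mathcal L(1-tT)$ depends only on $|t|$, and it is at least its value 0 at $t=0$. Applying this to $T^{-1}$ also gives $\mathcal L(1-T)\ge\mathcal L(T)=\tau(\ln|aa'|)$.

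For the upper bound, factor $1-T^m$ over the roots of unity:

$$m\,\mathcal L(1-T)=\mathcal L(1-T^m)\le\tfrac12\tau\big(\ln(2+2|T^m|^2)\big).$$

The function $\ln|T^m|$ is the Birkhoff sum of $\ln|(a\circ\beta)a'|$. Divide by $m$ and apply the ergodic theorem. ∎

For a bounded function $e(p)$, Eq. (21) gives

$$\Lambda+e=\sigma^{-1/2}\big[(e+\lambda)+(e-\lambda)U\big](1+U)^{-1}\sigma^{1/2}.$$

For $B(z)$ we take $e=\lambda_e$, and the bracket is $b_+(1-rU)$. For the adjoint of $B(\bar z)$ we take $e=\bar\lambda_e$, and the bracket is $\bar b_-(1-\bar r^{-1}U)$. Moreover $\tau(ny\ell)=2\pi\bar d\,y$ and $\tau(\ln|r|)=-2\pi\bar d\,C_{\rm typ}$. Lemma 3 gives $\mathcal L(1+U)=0$, and then

$$\mathcal L(B(z))=0,\qquad\mathcal L(B(\bar z))=-2\pi\bar d\,\min(y,C_{\rm typ}). \tag{23}$$

**The poles.** In (21), expand

$$(1+U)^{-1}=\sum_{j<m}(-U)^j+(-U)^m(1+U)^{-1}.$$

The operator $(1+U)^{-1}\sigma^{1/2}=\frac12\sigma^{-1/2}W_+$ is square integrable for $\tau$, because $\int dp/\sigma<\infty$. Also $\tau(|U^m|^2)\to0$ by the ergodic theorem. The remainder therefore drops out of the trace in (14), and (22) leaves

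$$H_K(z)\to\tau(|\mathbf x\cdot\nu|\,\sigma)=nA/2.$$

For $|z|<M$, the terms of $H_K$ with $|x_j|>2M$ sum to $O_M(y)$, by comparison with $H_K(i)$. Letting $y\downarrow0$, Stieltjes inversion gives

$$\mathcal N_D=\bar d\,dx. \tag{24}$$

**The resonances.** By (15) and (24), the function $v=\Phi+2\pi\bar d\max(-y,0)$ is subharmonic, with $\Delta v=2\pi\mathcal N$. By (20) and (23),

$$v\le2\pi\bar d\,\max(-y-C_{\rm typ},0),$$

with equality for $|y|>Y$. The right side is harmonic on each side of the line $y=-C_{\rm typ}$. The maximum principle forces equality on both sides. Hence $\mathcal N$ is $\bar d\,dx$ on that line.

This limit is the same for every subsequence, which proves Theorem 2(a). Equation (4) follows by summing over unit windows.

Since $\Phi$ is independent of $x$, the last term of (19) vanishes. Letting $y_0\to\infty$ shows that $D(K+x)/K\to\delta$ as a distribution. Neither $\mathcal N$ nor $\mathcal N_D$ gives mass to a vertical line, so the convergence also holds at $x=0$. This proves Theorem 2(b). ∎

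## V. HIGH-INDEX AND LOW-INDEX MICROSTADIUM

The stadium has two caps of radius $R$ and two straight sides of length $2L$. It is convex and $C^{1,1}$, and its billiard is ergodic [24]. Theorem 2(c) follows from part (b) and

$$N_D(k)=\frac{A}{4\pi}k^2-\frac{P}{4\pi}k+o(k). \tag{25}$$

Formulas of this type are known for piecewise smooth boundaries [25]. For completeness we reduce (25) to Ivrii's theorem [13]. That theorem gives (25) for a compact surface with smooth boundary whose periodic billiard orbits have measure zero.

Cut off the caps and reglue the pieces into a disk and a flat cylinder. Their union $\Omega_0$ has the same area and perimeter as the stadium, and its counting function $N_0$ obeys (25). Let $e(\mathbf x,k)=\sum_{\omega_j\le k}|\phi_j(\mathbf x)|^2$, extended to be odd in $k$, and let $e_0$ be its analog for $\Omega_0$.

Choose an even Schwartz function $\eta\ge0$ of integral 1, with Fourier transform supported in $[-1,1]$. Put $\eta^t(k)=t\eta(tk)$. For small $t$, finite propagation speed gives $e*\eta^t=e_0*\eta^t$ at all points farther than $t$ from the four junctions of caps and sides.

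Fix a small $t_0$, and consider points at distance between $t$ and $2t$ from a junction, where $t\le t_0$. The primitive of $\eta^{t_0}-\eta^t$ is bounded by a multiple of $\langle t\,\cdot\rangle^{-4}*\eta^t$. Since $de$ and $de_0$ are positive,

$$|(e-e_0)*\eta^{t_0}|\lesssim\langle t\,\cdot\rangle^{-4}*\eta^t*de_0.$$

Integrate $\eta^t*de_0$ over the boundary layer of width $2t$ in $\Omega_0$. The result is $\eta^t*dN_0$ minus the free contribution of the remaining area, and so it is $O(t|k|+1)$. By rotational symmetry, the points considered receive a fraction $O(t)$ of this. Their contribution to $(N_D-N_0)*\eta^{t_0}$ is therefore $O(tk+1)$.

Sum over dyadic $t$ between $1/k$ and $t_0$. Closer to the junctions, use the heat kernel bound $|e|+|e_0|\lesssim1+k^2$. This gives

$$(N_D-N_0)*\eta^{t_0}=O(t_0k+\ln k).$$

By (24) and the $O(k)$ bound in unit windows, $N_D*\eta^{t_0}=N_D+o(k)$. Letting $t_0\to0$ proves (25). ∎

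The constant $C_{\max}$ is also explicit. In the leaky region write $r=e^{-2\theta}$, so that $n\sigma=\sqrt{n^2-1}\cosh\theta$. Since $\ell\ge2R\sigma$,

$$\frac{-\ln r}{n\ell}\le\frac{\theta}{R\sqrt{n^2-1}\cosh\theta},\qquad0\le\theta\le\operatorname{artanh}\frac1n.$$

The right side increases while $\theta\tanh\theta\le1$, which covers the whole range if $n\ge1.2$. Its maximum is then attained by the bouncing-ball orbits, so

$$C_{\max}=\frac1{2nR}\ln\frac{n+1}{n-1}.$$

For $L=R$ we have $P/A=(2\pi+4)/[(\pi+4)R]$. The table compares the closed formulas with the two cases of Ref. [3].

| $n$ | $C_{\rm typ}R$ | $C_{\max}R$ | Cutoff $CR$ in [3] | $\alpha$ predicted in [3] | $\alpha$ fitted in [3] | Asymptotic $\alpha$ |
|---|---|---|---|---|---|---|
| 3.3 | 0.0208 | 0.0948 | 0.06 | 1.94–1.99 | 1.98 | 2 |
| 1.5 | 0.264 | 0.536 | 0.3 | 1.76–1.78 | 1.75 | 2 |

Both cutoffs exceed $C_{\rm typ}$, so in both cases $N(k,C)\sim n^2Ak^2/4\pi$. The high-index fit is already close to this law. The low-index exponent cannot persist as $k\to\infty$. That cutoff lies only slightly beyond the threshold, where the slow clustering described in Ref. [4] would be expected to matter most.

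## VI. CONCLUSION

For a convex cavity with ergodic rays and bounded curvature, Fresnel's laws determine a sharp threshold for the cutoff. Beyond it, the resonance count has the exponent and leading coefficient of the closed billiard. The modulus of the Fresnel amplitude fixes the threshold, and its phase fixes the perimeter term. The mean decay rate and the averaged two-term law hold without ergodicity.

For $C<C_{\rm typ}$ we have proved only $N=o(k^2)$. A cutoff-dependent fractal exponent remains possible there, and our argument gives no rate of clustering. Transverse electric polarization, where $r$ vanishes at Brewster's angle, and nonconvex cavities, where escaped rays can return, are not covered.
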